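\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\DeclareMathOperator{\rstab}{Rstab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Move}{Move}
\DeclareMathOperator{\Out}{Out}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\Aug}{\mathcal{A}}
\newcommand{\Fp}{\mathbb{F}_p}

\title[Group algebras of fractal branch groups]{Group algebras of
  fractal branch groups \\ are semiprimitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G$ be a finitely generated branch group that is fractal or
  regular branch.  We prove that the group algebra of $G$ over an
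  arbitrary field has zero Jacobson radical.  In particular, all these
  groups satisfy the conjecture of Kaplansky and Passman on local
  group algebras, which for branch $p$-groups was known only in
  special families.
\end{abstract}

\maketitle


\section{Introduction}
Groups acting on rooted trees are the most accessible source of
finitely generated infinite $p$-groups.  This makes them a natural
testing ground for questions about modular group algebras.  For a
field $K$ and a group $G$ we write $\Jac(K[G])$ for the Jacobson
radical and $\Aug(K[G])$ for the augmentation ideal of $K[G]$.  The
two ideals agree if $G$ is a finite $p$-group and $K$ has
characteristic~$p$.  The converse is a long-standing problem of
Kaplansky~\cite{Kaplansky} and Passman~\cite[Conjecture~6.1]{Passman}.

\begin{conjecture} \label{conj}
  If $K$ has characteristic $p$, the group $G$ is finitely generated
  and $\Jac(K[G]) = \Aug(K[G])$, then $G$ is a finite $p$-group.
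\end{conjecture}

By~\cite{Passman}, a counterexample would be a $p$-group all of whose
maximal subgroups are normal of index~$p$.  This observation motivated
the study of maximal subgroups of branch groups.
Pervova~\cite{Pervova} established the property for the Grigorchuk
group and the torsion GGS-groups, and Alexoudas, Klopsch and
Thillaisundaram~\cite{AKT} did so for all torsion multi-edge spinal
groups.  Further candidates appear in~\cite{KT,GP}.

Some candidates have been ruled out.  Sidki~\cite{Sidki} dealt with
the Gupta--Sidki $3$-group, Vieira~\cite{Vieira} with generalised
Gupta--Sidki groups, and Bartholdi~\cite{Bartholdi} with the
Grigorchuk group.  Klopsch and Thillaisundaram~\cite{KT} covered those
just infinite generalised multi-edge spinal groups that contain a
generalised Gupta--Sidki group or satisfy a grading hypothesis.  These
arguments depend on the particular recursions defining the groups.
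They take place in the tree enveloping algebra, a proper quotient of
$K[G]$, and do not determine $\Jac(K[G])$.  We determine the radical
without any assumption on the shape of the recursion.

\begin{theorem} \label{main}
  Let $G$ be a finitely generated branch group that is fractal or
  regular branch.  Then $\Jac(K[G]) = 0$ for every field~$K$.
\end{theorem}

The theorem applies to the Grigorchuk group, to all torsion multi-edge
spinal groups (see~\cite[Proposition~3.5]{AKT}) and to their
generalisations in~\cite{KT}.  Its main content is the case of a
$p$-group in characteristic~$p$, where finite quotients provide no
non-trivial irreducible modules.  We say that a group \textit{involves}
$Q$ if one of its subgroups maps onto~$Q$.

\begin{corollary} \label{cor}
  Let $G$ and $K$ be as in Theorem~\textup{\ref{main}}.
  \begin{enumerate}
  \item[(1)] If a group $H$ involves a subgroup of finite index
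    in~$G$, then $\Jac(K[H]) \ne \Aug(K[H])$.  In particular,
    Conjecture~\textup{\ref{conj}} holds for all groups commensurable
    with~$G$.
  \item[(2)] There are infinitely many pairwise non-isomorphic
    irreducible $K[G]$-modules.  If $G$ is a $p$-group and $K$ has
    characteristic~$p$, each non-trivial one is infinite-dimensional
    and $G$ acts faithfully on it.
  \end{enumerate}
\end{corollary}

For the Gupta--Sidki groups and for branch generalised multi-edge
spinal groups, over algebraically closed fields, the first assertion
of~(2) was obtained in~\cite{PT,KT} under the assumption that one
non-trivial irreducible module exists.  Both results above follow from
a statement in which no tree appears.

\begin{theorem} \label{key}
  Let $p$ be a prime and let $G$ be a finitely generated group that
  involves $G \wr C_p$.  Then there exists $z \in \Aug(\Fp[G])$ such
  that, for every field $K$ of characteristic $p$ and every $\lambda
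  \in K^\times$, the element $1 - \lambda z$ has no right inverse
  in~$K[G]$.  In particular, $z$ is transcendental over~$\Fp$.
\end{theorem}

The idea of using an element that reproduces itself under a wreath
recursion is Sidki's~\cite{Sidki}.  In the absence of an explicit
recursion, we manufacture such an element from a Turing machine that
is given its own description.  Self-simulation of this kind was
developed for cellular automata by G\'acs~\cite{Gacs} and for tilings
by Durand, Romashchenko and Shen~\cite{DRS}.  Machines were encoded in
self-similar groups, for a different purpose, in~\cite{BM}.  The
difficulty specific to our setting is that reading the memory of the
machine requires an element of the augmentation ideal, and long
products of such elements tend to vanish.

We do not settle Conjecture~\ref{conj} in general, nor for branch
groups without any self-similarity.  We also do not know whether the
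algebras in Theorem~\ref{main} are primitive.


\section{Preliminaries} \label{sec:prelim}
All actions and modules are on the right.  For background on branch
groups we refer to~\cite{Grigorchuk}.

\subsection{Branch groups}
Let $T$ be the rooted tree of words over a finite alphabet $Y$ with
$|Y| \ge 2$.  The \textit{section} $g|_u$ of $g \in \Aut(T)$ at a
vertex $u$ is defined by $(uv)^g = u^g v^{g|_u}$.  By $u * g$ we mean
the automorphism that has section $g$ at $u$ and fixes all vertices
not having $u$ as a proper prefix.

For $G \le \Aut(T)$, put $\rstab_G(u) = G \cap (u * \Aut(T))$.  The
direct product $\rstab_G(n)$ of these groups, over all $u$ of
length~$n$, is normal in~$G$.  The group $G$ is \textit{branch} if it
is transitive on each layer and each $\rstab_G(n)$ has finite index.
It is \textit{regular branch} if, moreover, some subgroup $L$ of
finite index satisfies $y * L \le L$ for all $y \in Y$.  We call $G$
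\textit{fractal} if it contains all sections of its elements and, for
each vertex~$u$, the map $g \mapsto g|_u$ takes the stabiliser of $u$
in $G$ onto~$G$.

\subsection{Local group algebras}
Call a group $G$ \textit{$K$-local} if $\Jac(K[G]) = \Aug(K[G])$.
Equivalently, $1-x$ has a right inverse for every $x \in \Aug(K[G])$.
The following facts are standard.

\begin{lemma} \label{local}
  Let $H \le G$.  An element of $K[H]$ with a right inverse in $K[G]$
  has one in $K[H]$.  Every group involved in a $K$-local group is
  $K$-local.  If $G \ne 1$ is $K$-local, then $K$ has characteristic
  $p > 0$ and $G$ is a $p$-group.
\end{lemma}

\begin{proof}
  For the first claim, delete from the inverse all terms outside~$H$.
  Thus $K$-locality passes to subgroups, and it clearly passes to
  quotients.  If $g$ has infinite order, then $1-g+g^2$ is a non-unit
  of augmentation~$1$ in $K[\langle g \rangle]$.  If $g$ has prime
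  order $n \ne 0$ in $K$, the same holds for
  $n^{-1}(1+g+\dots+g^{n-1})$.
\end{proof}

\subsection{Weighted graphs}
A \textit{graph} over an algebra $R$ is a finite directed graph
$\mathsf{G}$ with a distinguished start vertex and at most one edge
from any vertex $v$ to any vertex~$v'$.  This edge carries a weight
$\mathsf{G}(v,v') \in R$; missing edges have weight~$0$.  The weight
of a path is the ordered product of the weights of its edges.  Let
$\langle \mathsf{G} \rangle$ be the vector space with the vertices as
a basis.  For an $R$-module $W$, the graph acts on $\langle \mathsf{G}
\rangle \otimes W$ by
\[
(v \otimes w)\, \mathsf{G} = \sum\nolimits_{v'} v' \otimes w\,
\mathsf{G}(v,v').
\]


\section{A self-simulating sequence} \label{sec:machine}
In this section and the next, $G$ is as in Theorem~\ref{key} and $K$
has characteristic~$p$.  We construct a periodic sequence $Z_0, Z_1,
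\ldots$ in $\Aug(\Fp[G])$, whose terms are the gates of a computer.

Informally, the computer consists of cells.  Each holds a symbol, a
battery and a tail, the tail being a $G$-module.  Reading the symbol
discharges the battery.  Multiplying the tail by an element of the
augmentation ideal recharges it.  The computer must therefore feed its
tails with long non-vanishing products, and it obtains these by
simulating its own gates.  The state of such a simulation is kept in
further cells, which need recharging in turn, but much less often.
After a bounded number of repetitions the demand is so small that it
can be met without any additional cells.

\subsection{Iterated wreath products}
Fix a finite generating set $S = S^{-1}$ of $G$ with $1 \in S$, a
subgroup $H_1 \le G$ and an epimorphism $\pi \colon H_1 \to G \wr
C_p$.  Put $X = \{0,\ldots,p-1\}$, $G_0 = G$ and $G_n = G_{n-1} \wr
C_p$.  Then $G_n$ is a permutational wreath product with base group
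$G^{X^n}$, and it acts on $K[X^n] \otimes W$ for every
$K[G]$-module~$W$.

A \textit{pattern} is a word over $X \cup \{*\}$, where $*$ matches
every letter.  For a pattern $v$ of length $n$ and $s \in G$, let $s_v
\in G^{X^n}$ have entry $s$ at the words matching $v$ and entry $1$
elsewhere.  For a pattern $v$ of length $i<n$, let $a_v \in G_n$ add
$1$ modulo $p$ to the $(i+1)$th letter of each word whose first $i$
letters match~$v$, and do nothing else.

Choose words $\alpha$ and $\varphi_x(s)$ over $S$, for $x \in X \cup
\{*\}$ and $s \in S$, that represent elements of $H_1$ with images
$a_\varnothing$ and $s_x$ under~$\pi$.  By appending letters~$1$, we
give them a common length~$q$.  Extend each $\varphi_x$ to words
letter by letter, and put $\varphi_{x_1 \cdots x_i} = \varphi_{x_1}
\circ \dots \circ \varphi_{x_i}$.  The subgroups $H_n =
\pi^{-1}(H_{n-1} \wr C_p)$, with $H_0 = G$, come with natural
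epimorphisms $\pi_n \colon H_n \to G_n$.  By induction on~$n$, the
words
\begin{equation} \label{eq:words}
  \varphi_v(s) \ \text{ for } |v| = n, \qquad \varphi_v(\alpha) \
  \text{ for } |v| < n
\end{equation}
represent elements of $H_n$ with images $s_v$ and $a_v$.  They have
length at most~$q^n$.  Finally, fix an integer $d \ge 2$ with $p^{d-1}
> q$.

\subsection{Cells}
The construction depends on a parameter $\theta = (k, \Phi, \mu)$.
Here $k$ and $\mu$ are positive integers with $p^k > |S|^2$, and
$\Phi$ is a non-zero matrix over $\Fp$ with rows and columns indexed
by $\Sigma^2$, where $\Sigma = X^k$.  We name the lexicographically
first $|S|^2+1$ elements of $\Sigma$ as $\sigma_0$ and
$\sigma(s,s^*)$, for $s,s^* \in S$.  Put
\begin{gather*}
  \nu = \lceil \sqrt{\mu}\, \rceil, \qquad \ell = p^\nu, \qquad M =
  p^\mu, \qquad m = M^{d-1}/\ell^d, \\
  b = \mu+\nu+2, \qquad r = d\nu+2, \qquad D = r+k+b.
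\end{gather*}
Note that
\begin{equation} \label{eq:capacity}
  M(2\ell+1) < p^b.
\end{equation}
We only consider parameters that are \textit{admissible}, in the sense
that
\begin{equation} \label{eq:admissible}
  m \ge (2b+2kp+2)\, q^D.
\end{equation}
As $p^{d-1} > q$ and $\nu = o(\mu)$, this holds for fixed $k$ and all
large~$\mu$.

A \textit{node} is a word of length at most $d$ over
$\{1,\ldots,\ell\}$.  The empty node is the \textit{root}, the nodes
of length $d$ are \textit{leaves}, and the others are \textit{inner}.
To each node $c$ other than the root we attach two \textit{cells},
denoted by $c$ and~$c^*$.  If $c$ is not a leaf, its \textit{tape} is
the sequence of cells $c1, \ldots, c\ell$.  Thus every unstarred cell
lies on exactly one tape.  There are at most $4\ell^d \le p^r$ cells.
We list them by length and then lexicographically, with $c^*$
following~$c$, and identify them with the first words of~$X^r$.

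The elements of $G_D$ that preserve the first $r$ letters of every
word form a subgroup $\Gamma \cong (G_{k+b})^{X^r}$.  Put $H =
\pi_D^{-1}(\Gamma) \le G$.  For a $K[G]$-module $W$, we let $\Gamma$,
and hence $H$, act cell by cell on
\begin{equation} \label{eq:V}
  V = \bigotimes\nolimits_{\text{cells}} \big( K[\Sigma] \otimes
  K[X^b] \otimes W \big).
\end{equation}
The three factors belonging to a cell are its \textit{symbol}, its
\textit{battery} and its \textit{tail}.

Let $\beta$ be the cycle of length $p^b$ on $X^b$ given by adding $1$
with carries to the right.  Let $e_0 \in K[X^b]$ be the basis vector
$0^b$, and put $e_i = e_0(1-\beta)^i$.  For $i < p^b$ the coefficient
of $0^b$ in $e_i$ is~$1$; in particular, $e_i \ne 0$.  The element
\[
\beta_{c,\sigma} = a_{c\sigma(p-1)^{b-1}} \cdots a_{c\sigma(p-1)}\,
a_{c\sigma},
\]
where exponents in subscripts denote repeated letters, applies $\beta$
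to the battery of the cell $c$ if its symbol is $\sigma$, and acts
trivially otherwise.  For $\sigma,\sigma' \in \Sigma$ define
\[
R^c_{\sigma\sigma'} = (1-\beta_{c,\sigma}) \prod\nolimits_{i=1}^k
(a_{c\,*^{i-1}})^{\sigma'_i-\sigma_i} \in \Fp[\Gamma],
\]
with the differences reduced to lie in~$X$.  This element annihilates
all symbols of $c$ other than~$\sigma$.  It replaces $\sigma$ by
$\sigma'$ and multiplies the battery by $1-\beta$.  We say that it
\textit{reads} the cell~$c$.

For $s \in G$ put $s^{[c]} = s_{c\,*^k 0^b}$, and extend this linearly
to a homomorphism $K[G] \to K[\Gamma]$, $x \mapsto x^{[c]}$.

\begin{lemma} \label{recharge}
  The element $x^{[c]}$ acts only on the battery and the tail of~$c$,
  where it maps $e_0 \otimes w$ to $e_0 \otimes wx$.  If $x \in
  \Aug(K[G])$, it maps $e_i \otimes w$ to $e_0 \otimes wx$ for every
  $i < p^b$.
\end{lemma}

\begin{proof}
  Over the basis vector $0^b$ it acts as~$x$.  Over all other basis
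  vectors of the battery it acts as the augmentation of~$x$.
\end{proof}

\subsection{Gates} \label{sec:gates}
We use two kinds of \textit{gates}:
\begin{align*}
  \Move(c,c') & = \sum_{\sigma,\tau,\sigma',\tau' \in \Sigma}
  \Phi(\sigma\tau,\sigma'\tau')\, R^c_{\sigma\sigma'}
  R^{c'}_{\tau\tau'}, \\
  \Out(c,c') & = \sum_{s,s^* \in S} R^c_{\sigma(s,s^*),\sigma_0}\,
  s^{[c']}\, (s^*)^{[c'^*]}.
\end{align*}
Let $c$ be the root or an inner node.  A \textit{sweep} at $c$ is the
sequence of gates
\[
\Move(c1,c2),\ \Move(c2,c3),\ \ldots,\ \Move(c(\ell-1),c\ell).
\]
A \textit{step} at $c$ with \textit{target} $c'$ consists of $\ell$
sweeps followed by $\Out(c1,c')$.  It contains at least two gates and
reads each cell of the tape at most $2\ell+1$ times.  The target of a
step at an inner node $c$ is always $c$ itself.

Let $\Pi_0$ be a single step at the root.  For $1 \le i \le d-1$, let
$\Pi_i$ consist of $M$ copies of $\Pi_{i-1}$, followed by one step at
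each node of length $i$, in lexicographic order.  We call $\Pi_{d-1}$
the \textit{period}.  It contains $M^{d-1} = m\ell^d$ steps at the
root.  We divide these into $\ell^d$ consecutive \textit{blocks} of
$m$ steps, and give all steps of the $j$th block the $j$th leaf as
their target.

Let $N$ be the number of gates in the period.  We number them from $0$
to $N-1$ and repeat them periodically.  Multiplying out, each gate
becomes a sum of at most $4p^{4k}$ terms whose coefficients add up to
zero.  Each term involves at most $2b+2kp+2$ factors of the form $a_v$
or~$s_v$.  We replace these factors by the words~\eqref{eq:words},
each padded with letters $1$ to length~$q^D$.
By~\eqref{eq:admissible}, after further padding with letters~$1$ and
with zero terms, the $n$th gate lifts to an element
\begin{equation} \label{eq:Z}
  Z_n = \sum_{t=1}^{4p^{4k}} \gamma_{n,t}\, s_{n,t,1} s_{n,t,2} \cdots
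  s_{n,t,m} \in \Fp[H], \qquad \sum\nolimits_t \gamma_{n,t} = 0,
\end{equation}
with $\gamma_{n,t} \in \Fp$ and $s_{n,t,j} \in S$.  We list the terms
in the lexicographic order of their summation indices.  Observe that
$Z_n$, being an element of $\Fp[G]$, acts on $W$ as well as on~$V$.

\subsection{Four graphs}
We now spell out the sequence $(Z_n)$ letter by letter.  Throughout,
$t$ ranges as in~\eqref{eq:Z}.

The graph $\mathsf{S}$ has vertices $n$ and $(n,t,j)$, for $n \in
\mathbb{Z}/N\mathbb{Z}$ and $1 \le j < m$, and start vertex~$0$.  For
each $n$ and $t$ it contains the path
\[
n \to (n,t,1) \to \dots \to (n,t,m-1) \to n+1,
\]
whose edges have the weights $\gamma_{n,t} s_{n,t,1}$, $s_{n,t,2}$,
\ldots, $s_{n,t,m}$.  So the paths of length $m$ from $n$ end at $n+1$
and have total weight~$Z_n$.

The graph $\mathsf{R}$ is defined in the same way, but for the
sequence in which each $Z_n$ is repeated $\ell^d$ times.  Thus its
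index $n$ runs through $\mathbb{Z}/N\ell^d\mathbb{Z}$.  We regard its
weights $x$ as elements $x \otimes 1$ of $\Fp[G] \otimes \Fp[G]$.

The graph $\mathsf{F}$ has all its weights in the augmentation ideal.
Its vertices are the tuples $(n,t,j,f)$ with $n \in
\mathbb{Z}/N\mathbb{Z}$, $1 \le j \le m$ and $f \in \{0,1\}$.  Those
with $f=1$ are \textit{final}, and the start vertex is $(-1,1,1,1)$.
Its edges are
\begin{align*}
  (n-1,t',j',1) & \to (n,t,j,f) && \text{of weight } \gamma_{n,t}
  (s_{n,t,j}-1), \\
  (n,t,j',0) & \to (n,t,j,f) && \text{of weight } s_{n,t,j}-1, \text{
    for } j' < j.
\end{align*}
Edges of the first kind are called \textit{opening}.  From~\eqref{eq:Z}
we get
\[
Z_n = \sum\nolimits_t \gamma_{n,t} \sum_{\varnothing \ne J \subseteq
  \{1,\ldots,m\}} \ \prod_{j \in J} (s_{n,t,j}-1),
\]
with factors in increasing order of~$j$.  Consequently:
\begin{equation} \label{eq:paths}
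  \parbox{0.8\textwidth}{the paths in $\mathsf{F}$ that lead from the
    start to a final vertex and contain exactly $n$ opening edges have
    total weight $Z_0 \cdots Z_{n-1}$.}
\end{equation}

Paths of the same length in $\mathsf{F}$ may contain different numbers
of opening edges, and their contributions might cancel.  To prevent
this, we use $\mathsf{S}$ as a counter.  The vertices of the graph
$\mathsf{P}$ are the pairs $(u,v)$ of vertices of $\mathsf{F}$ and
$\mathsf{S}$, and it starts at the pair of start vertices.  An opening
edge $u \to u'$ of weight $x$ and an edge $v \to v'$ of weight $y$
give an edge $(u,v) \to (u',v')$ of weight $x \otimes y$.  A
non-opening edge $u \to u'$ of weight $x$ gives edges $(u,v) \to
(u',v)$ of weight $x \otimes 1$.

For $\mathsf{G} \in \{\mathsf{R},\mathsf{P}\}$ write
\[
\mathsf{G}(v,v') = \sum\nolimits_{s,s^* \in S}
\kappa(\mathsf{G},v,v',s,s^*)\; s \otimes s^*.
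\]
We encode the vertices by binary strings of a common length
$O(\mu+k)$, and put $\kappa = 0$ if a string encodes no vertex.

\begin{lemma} \label{algorithm}
  There is an algorithm that, given an admissible parameter $\theta$
  and $(\mathsf{G},v,v',s,s^*)$, with $\mathsf{G}$ specified by its
  name, computes $\kappa(\mathsf{G},v,v',s,s^*)$ in time polynomial in
  $p^k$ and~$\mu$.
\end{lemma}

\begin{proof}
  The finitely many data $p$, $d$, $S$, $\alpha$ and $\varphi_x(s)$
  are built into the algorithm.  The numbers $N$, $m$ and $q^D$ have
  $O(\mu+k)$ digits.  It suffices to compute $\gamma_{n,t}$ and
  $s_{n,t,j}$ from $n$, $t$ and~$j$.

  All steps contain $\ell(\ell-1)+1$ gates, and the number $n_i$ of
  steps in $\Pi_i$ is given by $n_0 = 1$ and $n_i = M n_{i-1} +
  \ell^i$.  So a bounded number of divisions with remainder locates
  the $n$th gate in the period and yields its kind and its cells.  The
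  index $t$ and the matrix $\Phi$ then determine $\gamma_{n,t}$ and
  the list of factors $a_v$, $s_v$ of the term.  Dividing by $q^D$, we
  find the factor that contains the $j$th letter and the position of
  the letter in it.  A letter of one of the words~\eqref{eq:words} is
  found by writing its position in base $q$ and consulting the words
  $\alpha$ and $\varphi_x(s)$ at most $D$ times.
\end{proof}

\subsection{Choice of the parameter}
Let $\mathcal{M}$ be the following non-deterministic one-tape Turing
machine, whose moves carry weights in~$\Fp$.  It starts on an end
marker in the first square, followed by an input
$(\theta,\mathsf{G},v)$ and blanks.  It guesses a triple $(v',s,s^*)$,
each triple in exactly one way, and computes
$\kappa(\mathsf{G},v,v',s,s^*)$ by Lemma~\ref{algorithm}.  It then
makes one move of this weight; all other moves have weight~$1$.
Finally, it leaves on the tape exactly the input
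$(\theta,\mathsf{G},v')$, and halts on the end marker in a state that
records $(s,s^*)$.  We arrange that every move shifts the head, in a
direction determined by the state and the scanned letter.

The machine $\mathcal{M}$ does not depend on $\theta$, which is merely
part of its input.  We may therefore define $\theta$ in terms
of~$\mathcal{M}$.  A square of a configuration shows a tape letter,
together with a state if it carries the head.  Choose $k$ so large
that these contents can be identified with elements of~$\Sigma$.  We
let $\sigma_0$ be the end marker with the initial state, and
$\sigma(s,s^*)$ the end marker with the halting state for $(s,s^*)$.
Suppose that exactly one of two adjacent squares $\sigma\tau$ carries
the head, and that the head is about to move to the other one.  Then
the row $\sigma\tau$ of $\Phi$ lists the possible results with their
weights.  All other rows of $\Phi$ are those of the identity matrix.

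Now that $k$ and $\Phi$ are fixed, the running time of $\mathcal{M}$
is polynomial in~$\mu$, whereas $\ell \ge p^{\sqrt{\mu}}$.  We fix
$\mu$ so large that $\theta = (k,\Phi,\mu)$ is admissible and that
every computation on an input $(\theta,\mathsf{G},v)$ uses fewer than
$\ell$ moves and fewer than $\ell$ squares.  For a vertex $v$ of
$\mathsf{G} \in \{\mathsf{R},\mathsf{P}\}$, let $[v] \in \Sigma^\ell$
be the initial configuration for this input.

\begin{lemma} \label{step}
  Suppose that the tape of the node $c$ shows $[v]$, for a vertex $v$
  of $\mathsf{G} \in \{\mathsf{R},\mathsf{P}\}$.  A step at $c$ with
  target $c'$ multiplies the battery of each cell of the tape by a
  power of $1-\beta$, with an exponent that is independent of $v$ and
  at most $2\ell+1$.  Apart from this, it acts as
  \[
  \sum\nolimits_{v',s,s^*} \kappa(\mathsf{G},v,v',s,s^*) \cdot
  \big( [v] \mapsto [v'] \big) \cdot s^{[c']}\, (s^*)^{[c'^*]}.
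  \]
\end{lemma}

\begin{proof}
  A gate $\Move$ applies $\Phi$ to two adjacent symbols and multiplies
  both batteries by $1-\beta$.  Each sweep advances every unfinished
  computation by at least one move and leaves halting configurations
  unchanged.  After $\ell$ sweeps the tape therefore shows the
  weighted sum of the halting configurations of all computations.  The
  gate $\Out$ reads the first symbol $\sigma(s,s^*)$, resets it to
  $\sigma_0$ and applies $s^{[c']} (s^*)^{[c'^*]}$.
\end{proof}


\section{Heights} \label{sec:heights}
Let $W$ be a $K[G]$-module and $0 \ne w \in W$.  Put $w_n = w Z_0
\cdots Z_{n-1}$.  The \textit{height} of $w$ is the least $h$ with
$w_h = 0$.  In this section we assume that $w$ has finite height~$h$,
and we produce from it a vector of larger finite height.

We use repeatedly the following fact: if a vector is annihilated by a
power of a linear operator, then its non-zero iterates are linearly
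independent.

\subsection{Running the machine}
Write $o$ for the start vertex of any of our graphs.

\begin{lemma} \label{survive}
  For $0 \le i \le h-1$ we have $(o \otimes w \otimes w)\,
  \mathsf{P}^i \ne 0$.
\end{lemma}

\begin{proof}
  Put $y_j = (o \otimes w)\, \mathsf{S}^j$.  Then $y_{nm} = n \otimes
  w_n$, so that $y_{(h-1)m} \ne 0$ and $y_{hm} = 0$.  Hence $y_0,
  \ldots, y_{h-1}$ are linearly independent.

  Let $u_{i,j} \in \langle \mathsf{F} \rangle \otimes W$ be the
  contribution to $(o \otimes w)\, \mathsf{F}^i$ of the paths with
  exactly $j$ opening edges.  After reordering the tensor factors,
  \[
  (o \otimes w \otimes w)\, \mathsf{P}^i = \sum\nolimits_{j=0}^i
  u_{i,j} \otimes y_j.
  \]
  So it suffices to find one $j$ with $u_{i,j} \ne 0$.  The paths
  in~\eqref{eq:paths}, for $n = h-1$, have length at least $h-1 \ge
  i$.  Cutting each of them after $i$ edges expresses $w_{h-1}$ as a
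  sum of images of the $u_{i,j}$ under linear maps.  As $w_{h-1} \ne
  0$, the claim follows.
\end{proof}

Let $V$ be as in~\eqref{eq:V}, and define a pure tensor $\hat{w} \in
V$ as follows.  All tails are $w$ and all batteries are~$e_0$.  The
tape of the root shows the start vertex of $\mathsf{R}$, and the tape
of each inner node shows the start vertex of~$\mathsf{P}$.  The
starred cells have the symbol~$\sigma_0$.  We collect the tensor
factors of $V$ into the following parts:
\begin{enumerate}
\item[(a)] for each inner node $c$, the symbols on its tape together
  with the tails of $c$ and~$c^*$;
\item[(b)] for each inner node $c$, the battery of~$c$;
\item[(c)] the symbols on the tape of the root, together with the
  batteries and tails of all unstarred leaf cells;
\item[(d)] the remaining factors, all of which belong to starred
  cells.
\end{enumerate}

\begin{proposition} \label{state}
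  After any number of steps, the image of $\hat{w}$ is a tensor
  product of vectors, one for each of these parts.  They are as
  follows.
  \begin{enumerate}
  \item[(a)] If $i$ steps have been made at $c$, the vector is $(o
    \otimes w \otimes w)\, \mathsf{P}^i$, with each vertex $v$ written
    as~$[v]$.
  \item[(b)] The vector is $e_j$ for some $j < p^b$.
  \item[(c)] If exactly $nm$ steps have been made at the root, the
    vector is
    \[
    [n] \otimes \bigotimes\nolimits_{\textup{leaves } c} \big(
    e_{j(c)} \otimes w_{n(c)} \big),
    \]
    where $j(c) < p^b$ and $n(c)$ is the number of completed blocks
    with target~$c$.  Within a block, only the steps at the root
    affect this part.
  \item[(d)] The vector is unchanged.
  \end{enumerate}
\end{proposition}

\begin{proof}
  We use induction and Lemma~\ref{step}.  Let $c$ be an inner node.
  The cell $c$ is read only in steps at the parent of~$c$.  Exactly
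  $M$ of these occur before the first step at $c$, and between any two
  consecutive steps at~$c$.  By~\eqref{eq:capacity}, the cell is read
  fewer than $p^b$ times in each such interval.  Every weight of
  $\mathsf{P}$ has the form $x \otimes y$ with $x \in \Aug(K[G])$, and
  the battery of $c^*$ is~$e_0$.  By Lemma~\ref{recharge}, a step at
  $c$ therefore resets the battery of $c$ to~$e_0$, leaves that of
  $c^*$ unchanged, and applies $\mathsf{P}$ to the part~(a) of~$c$.
  Its only other effect is to multiply the batteries on its tape by
  powers of $1-\beta$.

  Likewise, a step at the root applies a linear map to part~(c) and
  multiplies the batteries on its tape by powers of $1-\beta$.  It
  does not affect the starred cell of its target, because the weights
  of $\mathsf{R}$ have the form $x \otimes 1$.  A leaf is read only at
  the end of a period, after the last block, and then at most
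  $2\ell+1$ times.  In particular, nothing else affects part~(c)
  during a block.  By the definition of $\mathsf{R}$, a block with
  target $c$ moves the tape of the root from $[n]$ to $[n+1]$ and
  applies $Z_{n(c)}^{[c]}$.  Since $Z_{n(c)} \in \Aug(K[G])$,
  Lemma~\ref{recharge} shows that this maps $e_{j(c)} \otimes
  w_{n(c)}$ to $e_0 \otimes w_{n(c)+1}$.
\end{proof}

\subsection{Increasing the height}
The $K[H]$-module $V$ embeds in the $K[G]$-module $V \otimes_{K[H]}
K[G]$, and all $Z_n$ lie in $K[H]$.  So the height of $\hat{w}$ is
defined and can be computed in~$V$.

\begin{proposition} \label{grow}
  The height of $\hat{w}$ is finite and greater than~$h$.
  Consequently, there are vectors of arbitrarily large finite height.
\end{proposition}

\begin{proof}
  After $h$ periods every leaf has the tail $w_h = 0$, so the height
  is finite.

  Suppose that $h \ge 2$, and consider the image of $\hat{w}$ after
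  $h-1$ steps.  Its factors in the parts (a), (b) and~(d) are non-zero
  by Proposition~\ref{state} and Lemma~\ref{survive}.  Completing the
  current block, if necessary, maps the factor in part~(c) linearly to
  a vector as in Proposition~\ref{state}(c) with all $n(c) \le h-1$.
  That vector is non-zero, and hence so is the factor.  As $h-1$ steps
  contain at least $2(h-1) \ge h$ gates, we obtain $\hat{w} Z_0 \cdots
  Z_{h-1} \ne 0$.

  Suppose that $h=1$.  After the first step, the factor in part~(c) is
  $\sum_t \gamma_{0,t}\, [(0,t,1)] \otimes v_t$, where each $v_t$ is
  the image of a non-zero vector under a group element.  Since $\Phi
  \ne 0$, some $\gamma_{0,t}$ is non-zero.  The other factors are
  non-zero as well, so $\hat{w} Z_0 \ne 0$.

  For the last assertion, start with the trivial module, in which
  non-zero vectors have height~$1$, and iterate.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{key}}]
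  Put $z = Z_0 \cdots Z_{N-1} \in \Aug(\Fp[H])$.  Suppose that
  $(1-\lambda z)y = 1$ with $\lambda \in K^\times$.  By
  Lemma~\ref{local} we may take $y \in K[H]$.  Let $n_y$ be the size
  of the support of~$y$.  By Proposition~\ref{grow}, we can choose $w$
  of finite height
  \[
  h > n_y N M^{d-1}.
  \]
  As $\hat{w} z^h = 0$, we have $\big( \sum_{n<h} \lambda^n \hat{w}
  z^n \big)(1-\lambda z) = \hat{w}$, and therefore
  \begin{equation} \label{eq:inverse}
    \hat{w} y = \sum\nolimits_{n<h} \lambda^n\, \hat{w} z^n.
  \end{equation}
  Write $V = V' \otimes W$, where $W$ is the tail of the first leaf.
  In $\hat{w}$ all symbols and batteries are basis vectors, so each
  element of $H$ maps $\hat{w}$ to a pure tensor.  Hence $\hat{w} y
  \in V' \otimes W$ has rank at most~$n_y$.

  Project $V'$ onto the subspace on which the tape of the root
  shows~$[0]$.  This does not increase the rank.  By
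  Proposition~\ref{state}, in $\hat{w} z^n$ the tape of the root shows
  the vertex $n\ell^d \in \mathbb{Z}/N\ell^d\mathbb{Z}$, and every
  leaf has the tail~$w_n$.  Thus only the terms of~\eqref{eq:inverse}
  with $n = iN$ remain, and for them $w_n = wz^i$.  Displaying also
  the tail of the second leaf, we can write the projection as
  \[
  \sum\nolimits_i (u_i \otimes wz^i) \otimes wz^i.
  \]
  The non-zero vectors $wz^i$ are linearly independent.  So the rank
  of this tensor is the number of its non-zero terms.  For $i \le
  n_y$, at most $iNM^{d-1} \le h-1$ steps are made at any node during
  $iN$ periods.  By Proposition~\ref{state} and Lemma~\ref{survive},
  the $i$th term is then non-zero.  The rank is thus at least $n_y+1$,
  a contradiction.

  If $z$ were algebraic over $\Fp$, then $1-\lambda z$ would be
  invertible for all but finitely many $\lambda \in
  \overline{\mathbb{F}}_p$.  Hence $z$ is transcendental.
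\end{proof}


\section{The Jacobson radical} \label{sec:radical}
We return to subgroups of $\Aut(T)$, and let $K$ be an arbitrary
field.

\subsection{Rigid stabilisers}
The next lemma reduces the fractal case to the regular branch case.
For closed subgroups of $\Aut(T)$, a result of this type is due to
Fari\~na-Asategui~\cite{FA}.

\begin{lemma} \label{fractal}
  Let $G$ be a finitely generated fractal branch group.  Then each
  $\rstab_G(u)$ is isomorphic to a subgroup of finite index in~$G$.
  If $G$ is torsion, then $G$ is regular branch.
\end{lemma}

\begin{proof}
  For a vertex $u$ of length $n$, put $L_n = \{ g \mid u * g \in G \}
  \cong \rstab_G(u)$.  As $G$ is fractal, $L_n$ is a normal subgroup
  of~$G$.  By transitivity on layers it does not depend on~$u$, and
  taking sections at the first layer shows that $L_{n+1} \le L_n$.
  Moreover, $L_n$ is the image of $\rstab_G(n)$ under the section map
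  from the stabiliser of $u$ onto~$G$, so it has finite index.

  Let $n \ge 1$ and $y \in Y$.  The homomorphism $L_1 \to G/L_n$, $g
  \mapsto (y * g)L_n$ has kernel $L_{n+1}$.  Its image $A_y$ therefore
  has order at least $|L_1 : L_n|$, and hence index at most $c = |G :
  L_1|$.  For $y \ne y'$ the groups $A_y$ and $A_{y'}$ commute.  So
  $A_y \cap A_{y'}$ is an abelian subgroup of index at most $c^2$ in
  $G/L_n$.

  Let $Q$ be the intersection of all subgroups of index at most $c^2$
  in~$G$.  It has finite index, because $G$ is finitely generated, and
  we have shown that $Q' \le L = \bigcap_n L_n$.  If $G$ is torsion,
  then $Q/Q'$ is finite, so $L$ has finite index in~$G$.  Finally, $y
  * L_{n+1} \le L_n$ for all $n$ gives $y * L \le L$.
\end{proof}

\begin{proposition} \label{rigid}
  Let $G$ be as in Theorem~\textup{\ref{main}}.  Then none of the
  groups $\rstab_G(u)$ is $K$-local.
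\end{proposition}

\begin{proof}
  If $G$ is fractal and not torsion, then $\rstab_G(u)$ contains an
  element of infinite order, and Lemma~\ref{local} applies.  By
  Lemma~\ref{fractal}, we may thus assume that $G$ has a subgroup $L$
  of finite index with $y * L \le L$ for all $y \in Y$.  Then $L$ is
  infinite and finitely generated, and $u * L \le \rstab_G(u)$.  So it
  suffices to show that $L$ is not $K$-local.

  Suppose that it is.  By Lemma~\ref{local}, the field $K$ has
  characteristic $p$ and $L$ is a $p$-group.  Choose $g \in L$ of
  order $p$ and a vertex $v$ moved by~$g$.  The $p$ conjugates of $v *
  L$ under $\langle g \rangle$ act on disjoint subtrees.  Hence $L$
  contains $\langle v * L, g \rangle \cong L \wr C_p$, and
  Theorem~\ref{key} gives a contradiction.
\end{proof}

\subsection{Irreducible modules}
It remains to assemble irreducible modules for $G$ from modules for
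the rigid stabilisers.

\begin{proposition} \label{semiprimitive}
  Let $G \le \Aut(T)$, and suppose that none of the groups
  $\rstab_G(u)$ is $K$-local.  Then $\Jac(K[G]) = 0$, and there are
  infinitely many pairwise non-isomorphic irreducible $K[G]$-modules.
\end{proposition}

\begin{proof}
  Let $\Omega$ be a set of vertices of length $n$, and put $R =
  \rstab_G(n)$ and $R_u = \rstab_G(u)$.  For $u \in \Omega$ choose
  $z_u \in \Aug(K[R_u])$ such that $1-z_u$ has no right inverse.  The
  generator of the non-zero module $K[R_u]/(1-z_u)K[R_u]$ is fixed
  by~$z_u$.  The tensor product of these modules is a cyclic
  $K[R]$-module, on which we let $R_u$ act trivially for $u \notin
  \Omega$.  Let $U = K[R]/\mathfrak{m}$ be an irreducible quotient of
  it.  The image of the generator is non-zero and fixed by each~$z_u$.
  So $R_u$ acts non-trivially on $U$ precisely when $u \in \Omega$.

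  The right ideal $\mathfrak{m}K[G]$ is proper, and so lies in a
  maximal right ideal $\mathfrak{M}$ of $K[G]$.  Then $\mathfrak{M}
  \cap K[R] = \mathfrak{m}$, and $U$ embeds in the irreducible module
  $W_\Omega = K[G]/\mathfrak{M}$.  For $g \in G$, the subspace $Ug$ is
  an irreducible $K[R]$-submodule, on which $R_u$ acts non-trivially
  precisely when $u \in \Omega^g$.  As $W_\Omega = \sum_g Ug$, every
  irreducible $K[R]$-submodule of $W_\Omega$ is isomorphic to
  some~$Ug$.  Thus, for fixed~$n$, the module $W_\Omega$ determines
  $|\Omega|$.  This gives more than $|Y|^n$ irreducible modules, for
  every~$n$.

  Now let $0 \ne x \in K[G]$.  Choose $n_0$ such that the elements of
  the support of $x$ induce distinct permutations of the $n_0$th
  layer.  For large $n$, we can choose $\Omega$ so that distinct
  vertices of the $n_0$th layer have different numbers of descendants
  in~$\Omega$.  Then the sets $\Omega^g$, for $g$ in the support of
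  $x$, are distinct.  The corresponding submodules $Ug$ are
  irreducible and pairwise non-isomorphic, so their sum is direct.
  Hence $Ux \ne 0$, and $x \notin \Jac(K[G])$.
\end{proof}

Theorem~\ref{main} follows from Propositions~\ref{rigid}
and~\ref{semiprimitive}.  Since rigid stabilisers can only grow when
the group is enlarged, the same conclusion holds for every subgroup of
$\Aut(T)$ that contains a group as in Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\textup{\ref{cor}}]
  (1) Let $Q \le G$ have finite index~$c$, and choose $n$ with $|Y|^n
  > \log_2 c$.  The group $Q \cap \rstab_G(n)$ has index at most $c$
  in a direct product of $|Y|^n$ groups $\rstab_G(u)$, so it projects
  onto at least one factor.  By Proposition~\ref{rigid} and
  Lemma~\ref{local}, no group involving $Q$ is $K$-local.

  (2) The first assertion is contained in
  Proposition~\ref{semiprimitive}.  Suppose that $G$ is a $p$-group
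  and that $K$ has characteristic~$p$.  The image of $G$ on a
  non-trivial irreducible module is infinite, because a finite
  $p$-group has no such module.  Finitely generated torsion branch
  groups are just infinite~\cite[Section~7]{Grigorchuk}, so $G$ acts
  faithfully.  Finitely generated torsion linear groups are finite, so
  the module has infinite dimension.
\end{proof}


\end{document}
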